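\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\L{{\mathcal L}}
\def\I{{\mathcal I}}
\def\O{{\mathcal O}}
\def\si{{\sigma}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Kaplansky fields, Laurent series and Ore modules]{Kaplansky fields, Laurent series and contractive Ore modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a valued field with a contractive endomorphism eliminates quantifiers as a module over its Ore ring, with component functions for a basis of any cardinality. The answer is the same whether the language has the valuation map or only predicates for balls. For the Frobenius map, elimination holds if and only if the field is henselian and has no finite separable extension of degree divisible by $p$. For Laurent series fields, where it fails, we restore it by naming the valuations of definable additive maps. It follows that $\F_q((X))$ is decidable as a module over the additive polynomials, equipped with its valuation onto Presburger arithmetic.
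\end{abstract}
\maketitle

\section{Introduction}

Let $(K,v)$ be a nontrivially valued field and let $\si$ be an endomorphism of it, for instance the Frobenius map in characteristic $p$. Then $K$ is a module over the Ore ring $A=K[t;\si]$. In \cite{BP2}, B\'elair and Point considered such modules in a language $\L_V$ which has the component functions $\lambda_i$ for a basis of $K$ over $K^\si$, and a predicate for each ball $V_\delta$. They eliminated quantifiers from positive primitive (p.p.) formulas in a class of modules containing the separably closed valued fields of finite imperfection degree \cite[Proposition 6.2]{BP2}. Besides a divisibility axiom, they assume that $[K:K^\si]$ is finite, that $v(a^\si)\geq 2v(a)$ on the valuation ring, and that the value group acts transitively on the radii. They had treated isometries in \cite{BP1}. Onay \cite{On1} obtained elimination results in the more expressive two-sorted language $\L_w$, which has the valuation map, but for divisible modules; in a field this forces $\si$ to be onto. With multiplication in the language, there are elimination theorems of Hong \cite{Ho} for separably closed valued fields and of Soto Moreno \cite{SM} for separable-algebraically maximal Kaplansky fields. The formulas they produce involve products, so they do not settle the question for modules.

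In this paper we find the exact range of the theorem of B\'elair and Point among contractive valued fields. We first remove the three hypotheses above and make the elimination uniform in the radii (Theorem \ref{pp}). We then show that a contractive valued field eliminates quantifiers in $\L_V$ if and only if it does so in $\L_w$, if and only if it satisfies their divisibility axiom (Theorem \ref{main}). For the Frobenius map, in any imperfection degree, this means that the field is henselian and has no finite separable extension of degree divisible by $p$.

The fields $k((X))$ lie outside this range. Rohwer \cite{R} proved that $\F_p((X))$ and $\widetilde\F_p((X))$ are model-complete as modules with ball predicates, and Onay \cite{On2} proved that the first is decidable. In that language one cannot compare $v(x)$ with $v(y)$. Such comparisons are treated in \cite{Dr} and \cite{FT}, but without the Frobenius map. For every perfect field $k$, we eliminate quantifiers for $k((X))$ with the Frobenius map, the valuation map and the ordered group $\Z$ all present, after naming the valuations of p.p.\ definable additive maps (Theorem \ref{laurent}). For $k$ finite or $k=\widetilde\F_p$ this structure is decidable (Corollary \ref{decidable}).

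Our notation is close to that of \cite{BP2}.

\section{Modules with a $\si$-basis}

Throughout, $(K,v)$ is a nontrivially valued field with valuation ring $\O$, residue field $\bar K$ and value group $\Gamma$, and $\si$ is an endomorphism of $K$ with $\si^{-1}(\O)=\O$. It induces endomorphisms $\bar\si$ of $\bar K$ and $\si_v$ of $\Gamma$. We call $\si$ {\em contractive} if $\si_v(\gamma)>\gamma$ for all $\gamma>0$. This is not assumed before \S\ref{fields}.

The ring $A=K[t;\si]$ consists of the sums $r=\sum t^ia_i$, with $at=ta^\si$. It is right Euclidean, hence right Ore. The map $r\mapsto r(0):=a_0$ is a ring homomorphism with kernel $tA$, and $r$ is {\em separable} if $r(0)\neq0$. Let $\I$ be the set of $r$ with $\min_i v(a_i)=0$. Modules are right modules, and matrices act on the right of row vectors.

Fix a basis $(c_i)_{i\in I}$ of $K$ over $K^\si$, finite or infinite. We only consider modules $M$ in which each $x$ is uniquely a finite sum $\sum_i\lambda_i(x)\cdot tc_i$. An example is $K$, with $x\cdot t=x^\si$. Let $\L_A$ be the language of $A$-modules together with the additive functions $\lambda_i$. Since $ta=\sum_i\lambda_i(a)tc_i$, we have
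\begin{equation}\label{lam}
\lambda_i(x\cdot ta)=x\cdot\lambda_i(a)\qquad(x\in M,\ a\in K).
\end{equation}
So for $0\neq r\in tA$ there are $r^{(i)}\in A$, of smaller degree and almost all zero, with $\lambda_i(x\cdot r)=x\cdot r^{(i)}$. The following triangular form comes from \cite[\S6]{DDP}.

\begin{lemma}\label{tri}
Consider finitely many equations $\sum_{k=1}^m u_k\cdot r_k=b$, where the right hand sides are $\L_A$-terms in other variables. After permuting the $u_k$, their conjunction is equivalent to equations not involving $\bar u$, together with equations
$$\sum_{k\geq j}u_k\cdot r_{kj}=b_j\qquad(1\leq j\leq n)$$
of the same kind, where $0\leq n\leq m$ and each $r_{jj}$ is separable.
\end{lemma}

\begin{proof}
Suppose the coefficients of an equation lie in $tA$ and are not all zero. Let $I_0$ be the finite set of $i$ for which some $r_k^{(i)}\neq 0$. The equation is equivalent to
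$$b=\sum_{i\in I_0}\lambda_i(b)\cdot tc_i\ \wedge\ \bigwedge_{i\in I_0}\sum_k u_k\cdot r_k^{(i)}=\lambda_i(b).$$
Degrees drop, so we may assume that each equation involving $\bar u$ has a separable coefficient. If there is such an equation, say $u_1$ has a separable coefficient in it. By the Euclidean algorithm we reach a system where $u_1$ occurs in one equation only. Its coefficient generates the same right ideal as the former coefficients of $u_1$, so it is separable. Apply induction on $m$ to the other equations.
\end{proof}

We will use Neumann's lemma (see \cite[Chapter 2]{Pr}): if an abelian group is covered by $n$ cosets of subgroups, then it is covered by those whose subgroups have index at most $n!$. The next lemma is the usual counting step of the Baur--Monk theorem.

\begin{lemma}\label{BM}
Let $H_0,\dots,H_n$ be subgroups of an abelian group, and let each $Y_i$ be empty or a coset of $H_i$. For $J\subseteq\{1,\dots,n\}$ put $H_J=H_0\cap\bigcap_{i\in J}H_i$, and define $Y_J$ likewise. Whether $Y_0\subseteq Y_1\cup\dots\cup Y_n$ depends only on which $Y_J$ are empty and on the numbers $\min\{[H_0:H_J],(n!)^n+1\}$.
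\end{lemma}

\begin{proof}
Discard the $i$ with $[H_0:H_{\{i\}}]>n!$. By inclusion and exclusion, the covering holds if and only if $\sum(-1)^{|J|}[H_0:H_J]^{-1}=0$, the sum being over the remaining $J$ with $Y_J\neq\emptyset$.
\end{proof}

\section{Filtered and valued modules}

\begin{definition}
A {\em chain} is a nonempty totally ordered set $\Delta$ with an order automorphism $\tau$ and an action of $\Gamma$ by order automorphisms, such that $\delta+\gamma$ is strictly increasing in $\gamma$ and $\tau(\delta+\gamma)=\tau(\delta)+\si_v(\gamma)$.

A {\em filtered module} is a module $M$ with a decreasing family of subgroups $(V_\delta)_{\delta\in\Delta}$ such that $V_\delta\cdot a=V_{\delta+v(a)}$ for $a\in K^\times$, and $x\in V_\delta$ if and only if $x\cdot t\in V_{\tau(\delta)}$. It is a structure for $\L_V:=\L_A\cup\{V_\delta:\delta\in\Delta\}$.

A {\em valued module} is a module with a surjection $w:M\to\Delta\cup\{\infty\}$ such that $w^{-1}(\infty)=\{0\}$ and the sets $V_\delta=\{x:w(x)\geq\delta\}$ make it a filtered module. The two-sorted language $\L_w$ consists of $\L_A$, of $\leq,\infty,\tau,+\gamma$ $(\gamma\in\Gamma)$ on the value sort, and of $w$.
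\end{definition}

We write $x\equiv_\delta y$ for $x-y\in V_\delta$, and we take the $V_\delta$ as a basis of neighbourhoods of $0$.

\begin{notation}
For $0\neq r=\sum t^ia_i$ put $\delta\cdot r:=\min_i(\tau^i(\delta)+v(a_i))$, where $i$ ranges over the indices with $a_i\neq0$. The map $\delta\mapsto\delta\cdot r$ is an order automorphism of $\Delta$, with inverse $\Upsilon(r,\delta):=\max_i\tau^{-i}(\delta-v(a_i))$. We have $V_\delta\cdot r\subseteq V_{\delta\cdot r}$, so $r$ acts continuously.
\end{notation}

\begin{definition}
A filtered module $M$ is {\em separably divisible} if $M\cdot t$ is dense in $M$, and $M\cdot q=M$ and $V_\delta\cdot q=V_{\delta\cdot q}$ for all separable $q$ and all $\delta$.
\end{definition}

This includes the modules treated in \cite{BP2}, by the next lemma. (The condition $M=\bigcup V_\delta$ is implicit there, since the proofs use the map $w$.)

\begin{lemma}\label{axiom}
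Suppose that $\Gamma$ acts transitively on $\Delta$, that $\tau$ has a fixed point $0$, and that $M=\bigcup_\delta V_\delta$. If $V_0\cdot q=V_0$ for all separable $q\in\I$, then $M$ is separably divisible.
\end{lemma}

\begin{proof}
Let $q$ be separable, $\delta=0+v(a)$ and $\delta\cdot q=0+v(b)$. Then $aqb^{-1}\in\I$, so $V_\delta\cdot q=V_0\cdot aq=V_0\cdot b=V_{\delta\cdot q}$. As $\delta\cdot q\leq\delta+v(q(0))$, it follows that $M\cdot q=M$.

Now let $x\in V_{\tau(\alpha)}$ and $\delta\in\Delta$. Choose $c\in K^\times$ with $\alpha+v(c)\geq\max\{\tau(\alpha),\delta\}$. Then $\alpha\cdot(t-c)=\tau(\alpha)$, so $x=y\cdot(t-c)$ for some $y\in V_\alpha$, and $x\equiv_\delta y\cdot t$.
\end{proof}

\begin{lemma}\label{open}
Let $M$ be separably divisible.
\begin{enumerate}
\item For $0\neq r\in A$, $M\cdot r$ is dense in $M$ and $V_\delta\cdot r$ is dense in $V_{\delta\cdot r}$.
\item If $D$ is a square matrix over $A$ and $D(0)$ is invertible, then $\bar u\mapsto\bar uD$ is an open map.
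\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds for separable $r$. It holds for $r=t$ because $V_\delta\cdot t=M\cdot t\cap V_{\tau(\delta)}$. In general write $r=t^eq$ with $q$ separable, and use continuity.

(2) By the Euclidean algorithm, $DE$ is triangular for some invertible matrix $E$ over $A$. Its diagonal entries are separable, since $D(0)E(0)$ is invertible, so they are open maps. Solving for one unknown at a time shows that $DE$ is open, and $E$ is a homeomorphism.
\end{proof}

\section{Special cases}

In this section and the next, equivalences are meant to hold in all separably divisible modules at once.

A {\em chain term} is built from variables $\bar\delta$ ranging over the chain, by means of $\tau^{\pm1}$, $+\gamma$, $\min$ and $\max$. A {\em system} in the unknowns $\bar u$ is a finite conjunction of equations $f=0$, congruences $f\equiv_\epsilon0$ and negated congruences, where the $f(\bar u,\bar x)$ are $\L_A$-terms and the $\epsilon$ are chain terms. It is {\em positive} if it has no negated congruence, and {\em linear} if no unknown lies in the scope of a $\lambda_i$. An equivalence holds {\em piecewise} if it holds after distinguishing finitely many cases, given by comparisons of chain terms.

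We begin with one unknown. The exchange between equations and congruences is the idea of \cite[\S5]{BP2}; density lets us apply it to all coefficients alike.

\begin{lemma}\label{one}
Let $r_0,\dots,r_n\in A$, with $r_0$ separable. Each of the formulas
$$\exists u\,\bigwedge_{j=1}^n u\cdot r_j\equiv_{\delta_j}b_j,\qquad\exists u\,\Big(u\cdot r_0=b_0\wedge\bigwedge_{j=1}^n u\cdot r_j\equiv_{\delta_j}b_j\Big)$$
is piecewise equivalent to a conjunction of congruences $\sum_j b_j\cdot s_j\equiv_\epsilon0$, with $s_j\in A$ and $\epsilon$ a chain term.
\end{lemma}

\begin{proof}
We set aside the congruences with coefficient $0$ whenever they appear. Call $\Upsilon(r,\delta)$ the {\em radius} of the congruence $u\cdot r\equiv_\delta b$. Let $r\neq0$, and let $\phi(u)$ be a conjunction of congruences of radii at most $\rho$. Adding an element of $V_\rho$ to $u$ does not affect $\phi$. Hence, by Lemma \ref{open}(1) and separable divisibility:
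\begin{itemize}
\item[$(*)$] the truth of $\exists u\,(u\cdot r\equiv_{\rho\cdot r}b\wedge\phi(u))$ does not change when $\rho$ is increased, and if $r$ is separable this formula is equivalent to $\exists u\,(u\cdot r=b\wedge\phi(u))$.
\end{itemize}
If $\phi$ is empty, these formulas are true.

By $(*)$ it is enough to treat the first formula of the lemma. Distinguishing cases, assume that the first congruence has maximal radius $\rho$. We argue by induction on $\deg r_1$. For $j\geq2$ write $r_j=r_1s_j+r_j'$ with $\deg r_j'<\deg r_1$. By $(*)$ we may take $\rho$ as large as we like. For large $\rho$, and in the presence of the first congruence, the others are equivalent to
$$\phi'(u):=\bigwedge_{j\geq2}u\cdot r_j'\equiv_{\delta_j}b_j-b_1\cdot s_j.$$
If all $r'_j$ vanish, our formula is equivalent to $\phi'$. Otherwise use $(*)$ again to lower $\rho$ to the largest radius in $\phi'$. Now a congruence of $\phi'$ has maximal radius, and its coefficient has smaller degree than $r_1$.
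\end{proof}

\begin{lemma}\label{linear}
For each system $\phi(\bar u)$ there is a linear system $\phi'(\bar u')$, positive if $\phi$ is, such that $\exists\bar u\,\phi$ is equivalent to $\exists\bar u'\,\phi'$.
\end{lemma}

\begin{proof}
After adding unknowns, $\phi$ consists of a linear system and of equations $\lambda_i(u_j)=u_k$. If $I$ is finite, replace each of the latter by $u_j=\sum_l z_l\cdot tc_l\wedge z_i=u_k$, with new unknowns $z_l$.

Let $I$ be infinite. We treat more generally a linear system together with $s$ equations
\begin{equation}\label{mixed}
\ell_j(\bar u)+L_j(\bar u)=b_j\qquad(1\leq j\leq s),
\end{equation}
where $L_j(\bar u)=\sum_k u_k\cdot r_{kj}$ and $\ell_j$ is a finite sum of terms $\lambda_i(u_k\cdot a)\cdot a'$ with $a,a'\in K$. We use induction on $s$. By Lemma \ref{tri} and a $K$-linear change of unknowns, we can write $\bar u=(\bar y,\bar z)$ so that the linear equations involving $\bar u$ read $\bar y=\bar b'+\bar uD$, where $D$ has entries in $tA$. Substituting this in the $\ell_j$ and using \eqref{lam}, we may assume that the $\ell_j$ depend only on $\bar z=(z_1,\dots,z_h)$. Again by \eqref{lam},
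$$\ell_j(x\cdot t\bar e)=x\cdot\ell_j(\bar e)\qquad(x\in M,\ \bar e\in K^h).$$
In particular the image of $(\ell_j)_j:K^h\to K^s$ is a $K$-subspace. The tuples $x\cdot t\bar e$ generate the group $M^h$. So if this subspace is proper, a nontrivial $K$-linear combination of the $\ell_j$ vanishes on $M^h$. One of the equations \eqref{mixed} can then be replaced by a linear one, and $s$ decreases.

Otherwise choose $\bar e_1,\dots,\bar e_s\in K^h$ mapping to the standard basis of $K^s$. We show that the equations \eqref{mixed} can be omitted. Let $\bar u^0$ solve the linear system, and put $g_j=b_j-\ell_j(\bar u^0)-L_j(\bar u^0)$. As $[K:K^\si]$ is infinite, there is $c\in K^\times$ with $\lambda_i(ca)=0$ for the finitely many pairs $(i,a)$ occurring in the $\ell_j$. Thus the $\ell_j$ vanish on the dense subgroup $(M\cdot tc)^h$. Its coset through $\sum_j g_j\cdot t\bar e_j$ contains arbitrarily small tuples $\bar z^1$, and these satisfy $\ell_j(\bar z^1)=g_j$. Put
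$$\bar u^1=\Big(\bar y,\ \bar z^1+\sum_j\xi_j\cdot t\bar e_j\Big).$$
Then $\bar u^0+\bar u^1$ satisfies all the equations if and only if $\bar y-\bar u^1D=0$ and $\xi_j+L_j(\bar u^1)=0$ for all $j$. This is a square system over $A$ in $(\bar y,\bar\xi)$. The constant term of its matrix is unitriangular, and its right hand side tends to $0$ with $\bar z^1$. By Lemma \ref{open}(2) it has solutions with $\bar u^1$ arbitrarily small. The congruences and their negations are linear, so they still hold at $\bar u^0+\bar u^1$.
\end{proof}

\section{Quantifier elimination}

\begin{theorem}\label{pp}
Let $\si$, its basis and the chain be arbitrary. If $\phi(\bar u)$ is a positive system, then in separably divisible modules $\exists\bar u\,\phi$ is piecewise equivalent to a positive system without unknowns. In particular, every p.p.\ $\L_V$-formula is equivalent to a conjunction of atomic formulas.
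\end{theorem}

\begin{proof}
By Lemma \ref{linear} we may assume that $\phi$ is linear. By Lemma \ref{tri} we may assume that $u_1$ occurs in at most one equation, with a separable coefficient. Lemma \ref{one} eliminates $u_1$. It introduces no $\lambda_i$, so the resulting systems are linear in the other unknowns, and we conclude by induction on their number.
\end{proof}

Now let $M$ be a separably divisible valued module. Enlarge $\Delta$ to a chain $\Delta^\pm$ by inserting an element $\delta^+$ just after each $\delta$, and put $V_{\delta^+}=\{x:w(x)>\delta\}$. Since $\Delta$ has no maximum, $V_{\delta^+}=\bigcup_{\beta>\delta}V_\beta$. So $M$ is separably divisible over $\Delta^\pm$ as well. Given $r_0,\dots,r_n\in A$ with $r_0$ separable or zero, $\bar\delta$ in $\Delta^\pm$ and $J\subseteq\{1,\dots,n\}$, put
$$H_J(\bar\delta)=\{u: u\cdot r_0=0\text{ and }u\cdot r_j\in V_{\delta_j}\text{ for }j\in J\}.$$
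For $J\subseteq J'$ and $m\in\N$, the condition $[H_J(\bar\delta):H_{J'}(\bar\delta)]\geq m$ gives a relation on $\Delta$ for each choice of open and closed balls. We call these relations {\em index predicates}.

\begin{corollary}\label{two}
In separably divisible valued modules, every $\L_w$-formula is equivalent to one of the form $\theta(w(f_1(\bar x)),\dots,w(f_s(\bar x)),\bar\delta)$, where the $f_i$ are $\L_A$-terms and $\theta$ is a formula of the value sort with the index predicates.
\end{corollary}

\begin{proof}
These formulas include the atomic ones. They are closed under Boolean operations and under quantifiers on the value sort. Applying $\exists u$ to one of them gives
$$\exists\bar\epsilon\,\Big(\theta(\bar\epsilon,\bar\delta)\wedge\exists u\,\bigwedge_i w(f_i(u,\bar x))=\epsilon_i\Big).$$
Once we specify which $\epsilon_i$ are infinite, the last conjunction is a system over $\Delta^\pm$. Apply Lemmas \ref{linear} and \ref{tri} as before. Lemma \ref{BM} reduces the existence of $u_1$ to index predicates and to formulas covered by Lemma \ref{one}. We get a disjunction of linear systems in the other unknowns, each accompanied by a condition on $\bar\epsilon$, and we conclude by induction.
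\end{proof}

\section{Contractive valued fields}\label{fields}

In this section $\si$ is contractive and the module is $K$ itself, with $\Delta=\Gamma$, $\tau=\si_v$ and $w=v$. We add the constant $0$ to the value sort. We do not assume that $\si_v$ is onto.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item In $K$, every p.p.\ $\L_V$-formula is equivalent to a conjunction of atomic formulas.
\item The $\L_V$-theory of $K$ eliminates quantifiers.
\item The $\L_w$-theory of $K$ eliminates quantifiers.
\item $\O\cdot q=\O$ for every separable $q\in\I$.
\end{enumerate}
If $K$ has characteristic $p$ and $\si$ is the Frobenius map, they are equivalent to:
\begin{enumerate}
\item[(5)] $K$ is henselian and has no finite separable extension of degree divisible by $p$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of the section. Recall that in any difference field the kernel $\ann(r)$ of an operator $r\neq0$ has dimension at most $\deg r$ over the fixed field. Since $\si$ is contractive, $\Fix(\si)$ is trivially valued, and it embeds in $\Fix(\bar\si)$.

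\begin{lemma}\label{dense}
Suppose $K\cdot q=K$ for all separable $q$. Then $K^\si$ is dense in $K$, $\si_v$ is bijective, $\Gamma$ is densely ordered, and $[\bar K:\Fix(\bar\si)]$ is infinite.
\end{lemma}

\begin{proof}
Given $b$ and $c\neq0$ with $v(c)>0$, solve $x^\si-cx=b$. If $v(x)<0$, then $v(b)=v(x^\si)<v(x)$. So in any case $v(b-x^\si)\geq v(c)+\min\{0,v(b)\}$. Hence $K^\si$ is dense and $\si_v$ is onto. For $\gamma>0$ we get $0<\si_v^{-1}(\gamma)<\gamma$. Finally, for $n\geq1$ a solution of $x^{\si^n}-x=1$ lies in $\O$. So $\bar\si$ has infinite order, which gives the last assertion.
\end{proof}

Call a subset of $K$ {\em bounded} if it lies in some $V_\gamma$.

\begin{lemma}\label{bounded}
Let $f(x)$ be an $\L_A$-term and let $q=\sum t^ia_i$ be separable.
\begin{enumerate}
\item If $f(K\cdot q)$ is bounded, then $f$ vanishes on $K$.
\item If $K^\si$ is dense and $f(\O\cdot q)$ is bounded, then there are $e\in\N$ and $r\in A$ such that $f(x)\cdot t^e=x\cdot r$ on $K$.
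\end{enumerate}
\end{lemma}

\begin{proof}
Say that an additive map $g$ has {\em degree} $d$ if $g(a^{\si^n}x)=a^{\si^{n+d}}g(x)$ for all $a,x\in K$ and all large $n$. Scalars, $t$ and the $\lambda_i$ have degrees $0$, $1$ and $-1$. After replacing $f$ by some $f\cdot t^e$, we can thus write $f$ as a finite sum $\sum_{d\geq0}f_d$ with $f_d$ of degree $d$. Then $g(x):=f(x\cdot q)$ is the sum of the maps
\begin{equation}\label{comp}
g_d(x)=f_d(x\cdot a_0)+\sum_{i\geq1}f_{d-i}(x\cdot t^ia_i),
\end{equation}
and $g(a^{\si^n}x)=\sum_d a^{\si^{n+d}}g_d(x)$ for a fixed large $n$. The powers of $\si$ are distinct characters of the monoid $\O\setminus\{0\}$, hence linearly independent. So $g_d(x)$ is a fixed linear combination of finitely many $g(a^{\si^n}x)$ with $a\in\O$. Therefore, if $g$ is bounded on $K$ or on $\O$, so is each $g_d$.

A map of degree $d$ which is bounded on $K$ is zero, and one which is bounded on $\O$ is continuous. By \eqref{comp} and induction on $d$, all $f_d$ are zero in case (1) and continuous in case (2). In case (2), the identity $f_d(x)=x^{\si^d}f_d(1)$ holds on the dense subfield $K^{\si^n}$, hence on $K$.
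\end{proof}

\begin{proposition}\label{converse}
Suppose that for each separable $q\in\I$ there are finitely many $\L_A$-terms $f_j$ and elements $b_j\in K$ such that the values $v(f_j(x)-b_j)$ determine whether $x\in K\cdot q$ and whether $x\in\O\cdot q$. Then $\O\cdot q=\O$ for all such $q$.
\end{proposition}

\begin{proof}
Let $G$ be first $K$ and then $\O$, and let $a\in G$. To show that $a\in G\cdot q$, it suffices to find $u\in G$ with
\begin{equation}\label{same}
v(f_j(u\cdot q+a)-b_j)=v(f_j(u\cdot q)-b_j)
\end{equation}
for all $j$. By Neumann's lemma, it is enough to check that for each $j$ the $u$ violating \eqref{same} lie in finitely many cosets of subgroups of infinite index in $G$.

If $f_j(G\cdot q)$ is unbounded, take $\gamma\in\Gamma$ below $v(f_j(a))$ and $v(b_j)$. Then \eqref{same} holds outside the subgroup $\{u\in G:f_j(u\cdot q)\in V_\gamma\}$, which has infinite index. For $G=K$ the other $f_j$ vanish, by Lemma \ref{bounded}(1). So $K\cdot q=K$ for all separable $q$, and Lemma \ref{dense} applies.

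Let $G=\O$, and let $f_j\neq0$ be bounded on $\O\cdot q$. Apply a power of $t$ and a nonzero scalar to $f_j$ and $b_j$. By Lemma \ref{bounded}(2) we may then assume $f_j(x)=x\cdot r$ with $r\in\I$. If $b_j\notin\O$, both sides of \eqref{same} equal $v(b_j)$. Otherwise both are $0$, unless the residue $\bar u\cdot\bar q\bar r$ is $\bar b_j$ or $\bar b_j-\bar a\cdot\bar r$. The kernel of $\bar q\bar r\neq0$ has finite dimension over $\Fix(\bar\si)$, so it has infinite index in $\bar K$.
\end{proof}

Suppose now that (4) holds. The first step in the proof of Lemma \ref{axiom} does not use the surjectivity of $\tau$, and gives $K\cdot q=K$ for separable $q$. So Lemma \ref{dense} applies, $\Gamma$ is a chain, and $K$ is separably divisible by Lemma \ref{axiom}. The second half of the next lemma is essentially Onay's elimination for chains \cite[\S2]{On1}.

\begin{lemma}\label{chain}
Assume (4). Then the index predicates of $K$ are definable in $(\Gamma,\leq,0,\tau,+\gamma;\gamma\in\Gamma)$, and this structure eliminates quantifiers.
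\end{lemma}

\begin{proof}
Let $Z\subseteq K$ be a finite-dimensional $\Fix(\si)$-space. Each set $v(Z\cdot r_j)$ is finite. So $H_J(\bar\delta)\cap Z$ is determined by the position of the $\delta_j$ relative to finitely many constants. If $r_0\neq0$, take $Z=\ann(r_0)$ and we are done.

Let $r_0=0$, and discard the $r_j$ which are zero. Multiplying the congruences by powers of $t$, we may assume $r_j=t^eq_j$ with $q_j$ separable and $e$ independent of $j$. As $K\cdot t^e$ is dense, taking preimages under $t^e$ preserves indices between open subgroups. So we may assume $e=0$. Put $Z=\sum_j\ann(r_j)$. Let $\rho\leq\rho'$ be the largest radii of the congruences in $J$ and in $J'$, with $V_\rho=K$ if $J=\emptyset$. Separable divisibility gives
$$H_J=V_\rho+(H_J\cap Z),\qquad H_{J'}=V_{\rho'}+(H_{J'}\cap Z).$$
If $\rho=\rho'$, the index is $[H_J\cap Z:H_{J'}\cap Z]$. If $\rho<\rho'$, then $V_\rho/V_{\rho'}$ has $\bar K$ as a subquotient, because $\Gamma$ is dense. It thus has infinite dimension over $\Fix(\si)$, and the index is infinite.

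For the elimination we may use $\tau^{-1}$, since it can be cleared from atomic formulas. An atomic condition on $\delta$ compares it either with a term $\beta$ not involving $\delta$, or with $g(\delta)=\tau^n(\delta)+\gamma$, where we may take $n>0$. The function $g(\delta)-\delta$ is strictly increasing. So $g(\delta)=\delta$ has at most one solution, which is a constant, and equalities are removed by substitution. The strict inequalities define initial segments without maximum or final segments without minimum; for instance, if $g(\delta)<\delta$ then $g^{-1}(\delta)$ is a larger solution. Finitely many nonempty such segments have a common point if and only if each initial one meets each final one. The segment $\delta<\beta$ meets a final segment $Y$ without minimum if and only if $\beta\in Y$, and symmetrically. The remaining conditions involve no variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
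Condition (4) implies (1) by Theorem \ref{pp}, and (3) by Corollary \ref{two} and Lemma \ref{chain}. Condition (1) implies (2) by Lemma \ref{BM}. Each of (2) and (3) implies (4) by Proposition \ref{converse}.

Let $\si$ be the Frobenius map, and view elements of $A$ as additive polynomials. Assume (5), and let $q\in\I$ be separable and $b\in\O$. The polynomial $q(x)-b$ has nonconstant reduction, so it has a root of nonnegative value in the separable closure. Its conjugates also have nonnegative value, and their number is prime to $p$. Their mean is a root in $\O$. This proves (4).

Assume (4). Suppose $\alpha\notin K$ lies in the henselization, and let $q$ be a separable additive polynomial over $K$ vanishing at $\alpha$. The henselization is an immediate extension, so there is $a\in K$ such that $\gamma:=v(\alpha-a)$ exceeds $v(\alpha-z)$ for every root $z\in K$ of $q$. As $q(a)=q(a-\alpha)\in V_{\gamma\cdot q}$, there is $c\in V_\gamma$ with $q(c)=q(a)$. The root $z=a-c$ contradicts the choice of $a$. So $K$ is henselian.

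The rest is the separable form of a theorem of Whaples \cite{W}. Let $\alpha$ generate a normal basis of a finite Galois extension with group $G$. Let $q$ be the monic separable additive polynomial whose roots form the $\F_p$-span of the $g\alpha-\alpha$, $g\in G$. Its coefficients and $q(\alpha)$ lie in $K$, so $q(\alpha)=q(a)$ for some $a\in K$. Thus $a=\sum_g n_g\,g\alpha$ with $n_g\in\F_p$ and $\sum n_g=1$. Since $a$ is fixed by $G$, the $n_g$ are equal. So $p$ does not divide $|G|$.
\end{proof}

\begin{remark}\label{sharp}
The fields in (5) are the separable-algebraically maximal Kaplansky fields (compare \cite[Proposition 3.1]{K2}). An example which is neither perfect nor separably closed is the fixed field of a complement of the wild inertia group of $\widetilde\F_p((X))$. When (4) fails, Proposition \ref{converse} shows that neither parameters nor extra structure on the value sort can restore the elimination.
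\end{remark}

\section{Laurent series as modules}

From now on $k$ is a perfect field of characteristic $p$ and $\si$ is the Frobenius map. We take $k(X)\subseteq K\subseteq k((X))$, and we assume that $1,X,\dots,X^{p-1}$ is a basis of $K$ over $K^p$. For example, $K$ may be $k(X)$, its henselization, or $k((X))$.

\begin{definition}
Let $T_K$ be the theory, with constants for $K$, of the henselian valued fields $(M,v)$ extending $K$ such that:
\begin{enumerate}
\item the value group $\Delta$ is a $\Z$-group with least positive element $1=v(X)$, and the residue field is an elementary extension of $k$;
\item $1,X,\dots,X^{p-1}$ is a basis of $M$ over $M^p$;
\item for all $n\in\N$ and all $a_1,\dots,a_d\in K$ of value at least $-n$,
$$\forall x\,\exists u\quad x\equiv_{-n}u+\sum_{i=1}^d\lambda_0^i(ua_i).$$
\end{enumerate}
\end{definition}

By (1) and (2), $v(x)=\min_i(p\,v(\lambda_i(x))+i)$. So if $v(x)<-n$, the choice $u=x$ in (3) leaves an error of value greater than $v(x)$. Repeating this, we see that (3) is automatic when $\Delta=\Z$. In particular $k((X))\models T_K$, and $K\models T_K$ if $K$ is henselian.

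Let $\Lambda$ be the ring generated by $K$, $t$ and $\lambda$, subject to
$$at=ta^p,\qquad\lambda a=a^p\lambda,\qquad ta\lambda=\lambda_0(a),\qquad\sum_{i<p}X^{-i}\lambda tX^i=1\qquad(a\in K).$$
Each model is a $\Lambda$-module, with $x\cdot X^{-i}\lambda=\lambda_i(x)$. The elements of $\Lambda$ give the $\L_A$-terms in one variable. The ring $\Lambda$ contains $A$, and it is graded by $\deg t=1$, $\deg\lambda=-1$. It has an anti-automorphism $*$ which fixes $K$ and exchanges $t$ and $\lambda$: the image of the last relation is its conjugate by $X^{p-1}$. Since $t^{n+1}A\lambda\subseteq t^nA$, each $g\in\Lambda$ satisfies $t^nAg\subseteq A$ for large $n$.

The row $(X^{-i}\lambda)_{i<p}$ and the column $(tX^i)_{i<p}$ are inverse to each other, so invertible matrices need not be square. To {\em split} a column of a matrix is to multiply it on the right by this row. To split a row is to multiply it on the left by this column. Repeated splitting of rows turns any matrix over $\Lambda$ into one over $A$, and repeated splitting of columns turns it into one over $A^*$. Splitting identifies $V_\delta$ with $\prod_{i<p}V_{\lceil(\delta-i)/p\rceil}$.

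Let $S=\{e\in A:e(0)=1\}$. The ring $\Lambda$ is a twisted Leavitt algebra, and the localizations below resemble the rings of \cite{AGP}.

\begin{lemma}\label{ore}
For $a\in A$ and separable $q$, there are $e\in S$ and $f\in A$ with $ae=qf$. Moreover $S$ is a right Ore set of non-zero-divisors of $\Lambda$.
\end{lemma}

\begin{proof}
Take a relation $ae=qf$ in $A$ with $e\neq0$ of least degree. If $e\in tA$, then $f\in tA$, and multiplying on the right by a suitable $X^{-i}\lambda$ gives a relation with a nonzero $e$ of smaller degree. So $e$ is separable, and we can scale it into $S$.

Elements of $S$ are non-zero-divisors because of the grading. Let $e\in S$ and $g\in\Lambda$. For large $n$ we have $a:=(1-e)^ng\in A$, and $g=eg'+a$ for some $g'\in\Lambda$. Choose $ae'=ef$ with $e'\in S$. Then $ge'=e(g'e'+f)$.
\end{proof}

We can therefore form the rings of fractions $Q_P=\Lambda S^{-1}$ and, by applying $*$, $Q_N=(S^*)^{-1}\Lambda$.

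\begin{notation}
Models of $T_K$ will be taken $\aleph_1$-saturated. In such a model put
$$R=\bigcup_{n\in\Z}V_n,\qquad P=\bigcap_{n\in\Z}V_n,\qquad N=M/R.$$
Thus $R$ is a henselian valuation ring with maximal ideal $P$, and $P$, $R/P$ and $N$ are $\Lambda$-modules. Put $V_{-\infty}=M$ and $V_\infty=0$. The {\em balls} of one of these modules are the subgroups induced by the $V_\delta$, and a {\em box} is a finite product of balls. A proper nonzero ball of $P$ (of $N$) has a well-defined radius $\delta\in\Delta$, with $\delta>\Z$ (with $\delta<\Z$). We give the whole module and $0$ the radii $-\infty$ and $\infty$. A box with only these two radii is a {\em coordinate subgroup}.
\end{notation}

Let $r\in tA$. Then $v(x\cdot r)-v(x)>\Z$ for $0\neq x\in P$, and $v(x\cdot r^*)-v(x)>\Z$ for $x\notin R$. So $S$ preserves values on $P$, and $S^*$ preserves values on $N$. These maps are onto, by Hensel's lemma and by axiom (3) respectively. Hence $U$ is a $Q_U$-module for $U=P,N$. Moreover, if $q$ is separable then $q$ permutes the balls of $P$, and $q^*$ those of $N$, by adding $v(q(0))$ to the radius. For every ball $W$ we have
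\begin{equation}\label{dom}
W\cdot r\subseteq W\cdot q\ \text{ in }P,\qquad W\cdot r^*\subseteq W\cdot q^*\ \text{ in }N.
\end{equation}

Below, all radii are Presburger-definable functions of a tuple $\bar\delta$. We call a construction {\em uniform} if the matrices, functions and numbers it produces depend only on the given ones and on the Presburger type of $\bar\delta$, and not on $M$.

Treating small and large elements separately is the strategy of \cite{On2}, which builds on \cite{DK} and \cite{R}. The point of the next proposition is that the radii are independent of one another.

\begin{proposition}\label{straight}
Let $U$ be $P$ or $N$, let $D$ be an $m\times n$ matrix over $\Lambda$, and let $B\subseteq U^n$ be a box. There is, uniformly, an invertible matrix $\Theta$ over $Q_U$ such that $B\Theta$ is a box and $U^mD\Theta$ is a coordinate subgroup.

If $U=P$, then $\Theta$ has entries in $\Lambda$, and the columns of $D\Theta$ corresponding to the zero factors of $U^mD\Theta$ vanish. If $U=N$, then $\Theta^{-1}$ has entries in $\Lambda$.
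\end{proposition}

\begin{proof}
{\bf Case $U=P$.} Splitting rows, assume that $D=(a_{ij})$ is over $A$. For such matrices we use induction on $m$. Splitting a column with entries in $tA$ keeps it over $A$ and lowers its degree. So we may assume that each nonzero column has a separable entry, and that $D\neq0$. Choose a separable entry $a_{ij}$ for which the ball $W=B_j\cdot a_{ij}^{-1}$ is smallest; say it is $a_{11}$. Then $W\cdot a_{1j}\subseteq B_j$ for all $j$. This follows from minimality if $a_{1j}$ is separable, and otherwise from \eqref{dom}, by comparison with a separable entry of column $j$.

For $j>1$ choose $e_j\in S$ and $f_j\in A$ with $a_{1j}e_j=a_{11}f_j$. Then $B_1\cdot f_j=W\cdot a_{1j}e_j\subseteq B_j$. So the invertible change of coordinates $y_j\mapsto y_j\cdot e_j-y_1\cdot f_j$ $(j>1)$ maps $B$ onto itself. It turns $D$ into a matrix $\left(\begin{smallmatrix}a_{11}&0\\ *&D'\end{smallmatrix}\right)$ over $A$, whose image is $P\times P^{m-1}D'$. Apply the induction hypothesis to $D'$.

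{\bf Case $U=N$.} We first treat kernels, by the transposed argument.

\begin{claim}
Let $F$ be a matrix over $\Lambda$ with $l$ rows, and let $C\subseteq N^l$ be a box. There is a matrix $\Psi$ over $\Lambda$, invertible over $Q_N$, such that $C\Psi^{-1}$ is a box and $\Psi F=\binom{F_1}{0}$, where $F_1$ has a right inverse over $Q_N$.
\end{claim}

Splitting columns, assume that $F=(a_{ij})$ is over $A^*$. For such matrices we use induction on the number of columns. Splitting rows, we may assume that each nonzero row has an entry with nonzero constant term, and that $F\neq0$. Among these entries choose one with $C_i\cdot a_{ij}$ largest; say it is $a_{11}$. By maximality and \eqref{dom}, $C_i\cdot a_{i1}\subseteq C_1\cdot a_{11}$ for all $i$. For $i>1$, Lemma \ref{ore} gives $e_i\in S^*$ and $f_i\in A^*$ with $e_ia_{i1}=f_ia_{11}$, and then $C_i\cdot f_i\subseteq C_1$. So the invertible map
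$$\bar u\mapsto\Big(u_1-\sum_{i>1}u_i\cdot f_i,\ u_2\cdot e_2,\ \dots,\ u_l\cdot e_l\Big)$$
sends $C$ onto itself. Its product with $F$ is a matrix $\left(\begin{smallmatrix}a_{11}&*\\0&F'\end{smallmatrix}\right)$ over $A^*$. Since $a_{11}$ is a unit of $Q_N$, the claim follows from the induction hypothesis for $F'$.

Apply the claim to $D$ and the box $N^m$. We get $N^mD=N^sD_1$ with $D_1E=1$ for some $E$ over $Q_N$, so $N^mD=\ker(1-ED_1)$. Write $1-ED_1=e^{-1}F$ with $e\in S^*$ and $F$ over $\Lambda$. Then $N^mD=(\ker F)\cdot e$ and $B=B\cdot e$. Apply the claim to $F$ and $B$, and take $\Theta=(\Psi e)^{-1}$.

In both cases the choices depend only on comparisons of radii, so the construction is uniform.
\end{proof}

\begin{corollary}\label{pure}
If $W$ is $P$ or $R$, then $M^mD\cap W^n=W^mD$ for every $m\times n$ matrix $D$ over $\Lambda$.
\end{corollary}

\begin{proof}
Let $\bar uD\in P^n$. Then $\bar uD\Theta$ has entries in $P$, and these vanish at the zero factors of $P^mD\Theta$. So $\bar uD\in P^mD$.

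Let $\bar uD\in R^n$, and write $\Psi D=\binom{D_1}{0}$ as in the claim. As $D_1$ is injective on $N^s$, we have $\bar u\equiv(0,\bar z)\Psi$ modulo $R^m$ for some tuple $\bar z$ in $M$. Since $(0,\bar z)\Psi D=0$, we get $\bar uD\in R^mD$.
\end{proof}

\begin{lemma}\label{middle}
Any two models of $T_K$ have $\aleph_1$-saturated elementary extensions whose valued fields $R/P$ are isomorphic over $K$, and hence isomorphic as $\Lambda$-modules.
\end{lemma}

\begin{proof}
Take special elementary extensions of the same large cardinality, of uncountable cofinality \cite[\S10.4]{H}. Their residue fields are isomorphic over $k$. In each, $R/P$ is a discretely valued field with uniformizer $X$, complete by saturation. Its residue field $\bar M$ is perfect, so $R/P\cong\bar M((X))$ over $k(X)$, and hence over $K$ by density.
\end{proof}

\section{Elimination for Laurent series}

\begin{definition}
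Let $\psi(\bar x,y)$ be a p.p.\ formula of $\L_V=\L_A\cup\{V_n:n\in\Z\}$. Suppose that for some $n\in\Z\cup\{\infty\}$, $\psi(0,y)$ defines $V_n$ in all models of $T_K$. So $\psi$ defines a partial additive map into $M/V_n$. Its {\em valuation} is
$$v_\psi(\bar x):=\max\{v(y):\psi(\bar x,y)\},$$
with $v_\psi(\bar x):=0$ if there is no such $y$. The maximum exists because these $y$ form a coset of $V_n$. Let $\L_w^+$ consist of $\L_A$, the Presburger language $\{0,1,+,\leq,\infty\}$ with its congruence predicates on the value sort, and the functions $v_\psi$.
\end{definition}

The map $v$ is one of the $v_\psi$, and all of them are definable from $v$. A p.p.\ $\L_V$-formula $\chi(\bar x)$ is equivalent to $v_{\chi\wedge y=0}(\bar x)=\infty$.

A {\em basic formula} $\phi(\bar x,\bar\delta)$ is one of the form $\exists\bar u\ (\bar xD'-\bar uD\in B)$, where $D$ and $D'$ are over $\Lambda$ and $B$ is a box whose radii are Presburger-definable functions of $\bar\delta$. Basic formulas are closed under conjunction and under existential quantifiers on the module sort. For fixed $\bar\delta$, write $\phi(U)$ for the group defined in $U\in\{M,P,R/P,N\}$ with the induced balls.

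\begin{lemma}\label{exact}
The filtration $P\subseteq R\subseteq M$ induces on $\phi(M)$ a filtration with successive quotients $\phi(P)$, $\phi(R/P)$ and $\phi(N)$.
\end{lemma}

\begin{proof}
Let $W$ be $P$ or $R$. Each factor of $B$ either contains $W$ or is contained in it. Apply Corollary \ref{pure} to the columns of the second kind. For the matrix $D$, it shows that if $\bar x\in\phi(M)$ has entries in $W$, then $\bar u$ can be chosen in $W$. For the matrix $\binom{D'}{-D}$, it shows that a solution $(\bar x,\bar u)$ modulo $W$ becomes a true solution after adding a tuple from $W$. These two facts give the lemma.
\end{proof}

\begin{proposition}\label{basic}
Modulo $T_K$, every basic formula $\phi$ is equivalent to a quantifier-free $\L_w^+$-formula. A tuple from $K$ lies in $\phi(M)$ if and only if it lies in $\phi(R/P)$.
\end{proposition}

\begin{proof}
It is enough to treat the formula $\bar b\in G+B$, where $G=M^mD\subseteq M^n$. Fix the Presburger type $\pi$ of $\bar\delta$. Let $J^-$, $J^0$ and $J^+$ be the sets of columns whose radius is below $\Z$, in $\Z$ and above $\Z$. A superscript $+$ on $\bar b$, $D$ or $B$ denotes restriction to $J^+$. Let $\Theta$ be given by Proposition \ref{straight} for $P$, $D^+$ and $B^+$. By its construction, the factors of $B^+\Theta$ have the form $V_{\gamma_l}$ with $\Z<\gamma_l\leq\infty$. Consider the following conditions on $\bar b$.
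\begin{itemize}
\item[(i)] For each $c\in\N$, $\bar b\in G+B^{(c)}$, where $B^{(c)}$ is obtained from $B$ by putting $M$ in the columns $J^-$ and $V_c$ in the columns $J^+$.
\item[(ii)] $(\bar b^+\Theta)_l\in V_{\gamma_l}$ whenever the $l$-th factor of $P^mD^+\Theta$ is zero.
\item[(iii)] $\bar b\in G+B+R^n$.
\end{itemize}
Each defines a group containing $G+B$; for (ii), this is because the relevant columns of $D^+\Theta$ vanish.

Conversely, let $\bar b$ satisfy all three. We are free to change it by elements of $G+B$. By (i) and saturation, we may assume $b_j\in B_j$ for $j\in J^0$ and $b_j\in P$ for $j\in J^+$. By (ii), $\bar b^+\in P^mD^++B^+$. Subtracting an element of $P^mD+B$, we may thus assume $b_j=0$ for $j\notin J^-$. By (iii), there is $\bar u$ with $\bar b-\bar uD\in B+R^n$. The entries of $\bar uD$ outside $J^-$ lie in $R$. By Corollary \ref{pure} we can make them zero by adding to $\bar u$ a tuple from $R$. Then $\bar b-\bar uD\in B$. So (i)--(iii) characterize $G+B$.

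If $\bar b\in K^n$ lies in $G+B+P^n$, then (i) and (iii) hold, and so does (ii) because $K\cap P=0$. With Lemma \ref{exact}, this proves the second assertion.

Conditions (i) and (ii) are sets of quantifier-free $\L_w^+$-formulas. For (iii), apply Proposition \ref{straight} with $U=N$. It gives a matrix $\Psi$ over $\Lambda$, invertible over $Q_N$, and a box $C\subseteq N^h$, such that (iii) says that the class of $\bar b$ lies in $C\Psi$. By compactness there is $c\in\Z$ such that $M^n=M^h\Psi+V_c^n$ in all models. Likewise there is $c'\in\Z$ such that $\bar z\Psi\in V_c^n$ implies $\bar z\in V_{c'}^h$. So the formula
$$\psi_l(\bar b,y):=\exists\bar z\,(\bar b-\bar z\Psi\in V_c^n\wedge y\equiv_{c'}z_l)$$
defines a total additive map into $M/V_{c'}$, which lifts the $l$-th coordinate of $\Psi^{-1}$. Condition (iii) requires $v_{\psi_l}(\bar b)\geq\beta$ when $C_l$ has radius $\beta\in\Delta$, and nothing when $C_l=N$. When $C_l=0$, it requires $v_{\psi_l}(\bar b)\geq c''$ for some $c''\in\Z$. By compactness one $c''$ serves for all $\bar b\in G+B$, in all models and for all realizations of $\pi$. Fixing it, we get a quantifier-free formula which holds on $G+B$ and implies (iii).

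Thus modulo $T_K\cup\pi$ our formula is equivalent to a conjunction of quantifier-free formulas. By compactness, finitely many of them suffice, and the equivalence follows from a single formula of $\pi$. Finitely many such formulas cover all types.
\end{proof}

\begin{proposition}\label{index}
Let $\phi(x,\bar\delta)$ and $\phi'(x,\bar\delta)$ be basic formulas, and let $s\in\N$. Modulo $T_K$, the condition $[\phi(M):(\phi\wedge\phi')(M)]\geq s$ is equivalent to a Presburger formula in $\bar\delta$.
\end{proposition}

\begin{proof}
By compactness it suffices to show that the index, taken in $\N\cup\{\infty\}$, is uniform. By Lemma \ref{exact} it is the product of the indices in $P$, $R/P$ and $N$. The middle one is uniform by Lemma \ref{middle}.

Let $U$ be $P$ or $N$. By Proposition \ref{straight}, a group $U^mD+B$ is the preimage of a box under a matrix over $Q_U$, and a group $U^mD\cap B$ is the image of a box under such a matrix. So $\phi'(U)$ is the preimage of a box $C'$. Also $\phi(U)$ is the image of a box $C$, being a projection of $\{(x,xD'-\bar uD):x\in U,\ \bar u\in U^m\}\cap(U\times B)$. The index is therefore the order of $(CF+C')/C'$ for some matrix $F$ over $Q_U$.

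Denominators act bijectively and preserve boxes, so we may take $F$ over $\Lambda$. Splitting rows, we may take it over $A$. Delete the rows with $C_i=0$ and the columns with $C'_j=U$, and then the zero rows and columns. Let $\gamma_i$ and $\beta_j$ be the radii of $C_i$ and $C_j'$.

Suppose that some entry $r=F_{ij}$ has a monomial $t^da\neq0$ such that $\gamma_i=-\infty$, or $\beta_j=\infty$, or $p^d\gamma_i-\beta_j<\Z$. Then $C_i$ has a nonzero element $x$ with $p^dv(x)+n<\beta_j$ for all $n\in\N$. Since $v(x)\notin\Z$, the monomials of $r$ take distinct values at $xX^n$. So the elements $xX^n\cdot r$ have the distinct values $(v(x)+n)\cdot r<\beta_j$, and the index is infinite.

Otherwise all the radii lie in $\Delta$. Together with $1$ they generate a free abelian group having $\Z$ as a direct summand. So $n\mapsto X^n$ extends to a homomorphism $\beta\mapsto X^\beta$ from this group to $M^\times$, with $v(X^\beta)=\beta$. Use it to rescale all the balls to $V_0$. A monomial $t^da$ of $F_{ij}$ becomes $t^daX^{p^d\gamma_i-\beta_j}$. If the exponent is above $\Z$, this maps $V_0$ into $V_0$ and can be dropped. What remains is an $m'\times n'$ matrix $F_0$ over $A$, obtained uniformly. The index is the order of $(V_0^{m'}F_0+V_0^{n'})/V_0^{n'}$. This can be computed in $R/P$, so it is uniform by Lemma \ref{middle}.
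\end{proof}

\begin{theorem}\label{laurent}
Modulo $T_K$, every $\L_w^+$-formula is equivalent to a quantifier-free one. All models of $T_K$ satisfy the same $\L_w^+$-sentences with parameters from $K$.
\end{theorem}

\begin{proof}
The quantifier-free formulas are, up to equivalence, the Presburger formulas applied to value variables and to terms $v_\psi(\bar f(\bar x))$. They are closed under quantifiers on the value sort. As in Corollary \ref{two}, it remains to treat $\exists u\,\bigwedge_i v_{\psi_i}(\bar f_i(u,\bar x))=\epsilon_i$. Each equality is a Boolean combination of Presburger formulas and of the basic formulas $\exists y\,(\psi_i(\bar f_i,y)\wedge y\in V_\beta)$, for $\beta\in\{-\infty,\epsilon_i,\epsilon_i+1\}$. By Lemma \ref{BM}, the existence of $u$ is expressed by a Boolean combination of Presburger formulas, basic formulas and conditions on indices. Propositions \ref{basic} and \ref{index} now give the first assertion.

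For the second, it suffices to show that for $\bar a$ in $K$ the value $v_\psi(\bar a)$ lies in $\Z\cup\{\infty\}$ and is independent of $M$. By Proposition \ref{basic}, the truth of $\exists y\,(\psi(\bar a,y)\wedge y\in V_\beta)$ can be read in $R/P$. It is thus the same for all $\beta<\Z$, including $-\infty$, and the same for all $\beta>\Z$, including $\infty$. So $v_\psi(\bar a)\in\Z\cup\{\infty\}$, and we conclude by Lemma \ref{middle}.
\end{proof}

\begin{corollary}\label{decidable}
Regard $k((X))$ as an $A$-module with its valuation onto the ordered group $\Z$ and with constants for $K$.
\begin{enumerate}
\item Every subset of $\Z^n$ definable with parameters is Presburger-definable.
\item If $K$ is henselian, it is an elementary substructure.
\item If $K=k(X)$, and $k$ is finite or $k=\widetilde\F_p$, the theory is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are immediate from Theorem \ref{laurent}. In (3), $T_K$ is recursively axiomatized, and it proves or refutes each sentence of this language.
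\end{proof}

\begin{remark}
By Remark \ref{sharp}, the functions $v_\psi$ cannot all be replaced by $v$ in Theorem \ref{laurent}. Axiom (3) of $T_K$ follows from the optimal approximation property for images of additive polynomials in several variables, studied in \cite{K1} and \cite{DK}. Indeed, after splitting, the right hand side of (3) ranges over such an image, and an error of value below $-n$ can always be improved. So that property and the other axioms of $T_K$ determine the whole valued module theory of $\F_q((X))$. Our results say nothing about the decidability of $\F_q((X))$ as a field. We also leave open whether the elimination of Theorem \ref{laurent} has an analogue for maximal valued fields with other value groups.
\end{remark}

\end{document}
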